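\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\sprod}[1]{\left\langle #1 \right\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
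\title{Phase Retrieval from $4N-4$ Gabor Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $N^2$ time-frequency shifts of a suitable generator are known to determine
every signal in $\C^N$, up to a global phase, from the moduli of its
coefficients. We show that $4N-4$ shifts of a single generator are enough, in
every dimension $N\ge2$. For infinitely many $N$, no frame of any kind can do
with fewer vectors. More generally, $r(2N-r)$ Gabor measurements detect every
non-zero complex matrix of rank at most $r$, which is optimal for all $N$ and
$r$. For $k$-sparse signals we reduce the number of Gabor measurements from
$O(k^3)$ in prime dimensions to $O(k)$ in all dimensions, and to $4k-2$ when
$N\ge 8k$. The results hold for generic generators and for an explicit one.
\end{abstract}

\maketitle

\section{Introduction}

In ptychography, diffraction imaging and audio processing, one often observes
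only the intensities of linear measurements of a signal. Given vectors
$(f_i)_{i=1}^m$ in $\C^N$, the data belonging to $x\in\C^N$ are
\[
 \big(\abs{\sprod{x,f_1}}^2,\dots,\abs{\sprod{x,f_m}}^2\big).
\]
They do not change when $x$ is multiplied by an element of
$\bT=\{\zeta\in\C:\abs{\zeta}=1\}$. The vectors \emph{allow phase retrieval}
for a class $\cC\subseteq\C^N$ if this is the only ambiguity within $\cC$. If
no class is named, we mean $\cC=\C^N$.

For unstructured vectors, the number of measurements needed is well understood.
\begin{itemize}
\item Arbitrary signals: $4N-4$ generic vectors suffice, and this number is
necessary if $N-1$ is a power of two \cite{CEHV}. In all dimensions,
$4N-O(\log N)$ vectors are necessary \cite{HMW,BCMN}.
\item Sparse signals: $4k-2$ generic vectors suffice for the class of
$k$-sparse signals \cite{WX}.
\end{itemize}
We ask whether the same numbers can be reached by time-frequency shifts of one
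generator $g\in\C^N$. The results above do not answer this, since such a system
has only $N$ free parameters, however many vectors it contains.

Bojarovska and Flinth \cite[Theorem 2.2]{BF} proved that the system of all
$N^2$ shifts allows phase retrieval if the ambiguity function of $g$ has no
zeros. For prime $N$, they also found systems of
$(2k+1)\min(4k^2-2k+1,N)$ shifts which do so for signals that are $k$-sparse in
the standard basis or in the Fourier basis.

Recently, Bartusel \cite{Bar} showed that the ambiguity function may vanish on
certain sets covering about a ninth of the time-frequency plane (a quarter for
prime $N$), and Li \cite{Li} constructed explicit full spark generators whose
ambiguity function is bounded away from zero. Both works use all $N^2$
intensities. Far fewer measurements are known to suffice for two relaxed
problems. A linear number is enough if only \emph{generic signals} are to be
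recovered \cite{BCE22}, and $O(N\log N)$ are enough if one may use
\emph{several generators} \cite{PS,Sal}. The difficulty of going below $N^2$
with one generator and all signals is pointed out in \cite{Sal}, and we know of
no earlier bound of order $o(N^2)$ in that setting.

In this paper we prove that $4N-4$ shifts of a generic generator allow phase
retrieval. The index set is explicit and uses only four translations. This is
the case $r=2$ of a theorem on matrices of rank at most $r$, whose case $r=N$
is the result of \cite{BF} for generic generators. We then show that $4k-2$
shifts are enough for $k$-sparse signals whenever $N\ge8k$, and that at most
$32k$ are enough for all $N$ and $k$. For prime $N$, we obtain $O(k)$
measurements for sparsity in an arbitrary dictionary.

The proof for arbitrary signals treats $g$ and $\bar g$ as independent vectors,
in the spirit of \cite{CEHV}. We let the two degenerate in opposite ways. In
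the limit, the Gabor measurements turn into equations on the individual,
non-cyclic diagonals of the lifted signal, and no measurement is lost. From
there we use the diagonal argument of Cubitt, Montanaro and Winter \cite{CMW},
versions of which were applied to tomography and phase retrieval in
\cite{HMW,Kech}. Isolating one monomial of a determinant, and using generators
with quadratic exponents, are ideas from the work on full spark Gabor frames
\cite{LPW,Mal}.

Section \ref{sec:all} treats arbitrary signals and Section \ref{sec:sparse}
sparse ones. In Section \ref{sec:explicit} we give an explicit generator and
say what remains open.

\section{An injectivity theorem for arbitrary signals}\label{sec:all}

\subsection{Notation and basic tools}
Vectors in $\C^N$ are regarded as $N$-periodic sequences. Matrix indices $i,j$,
in contrast, are always integers in $\{0,\dots,N-1\}$, and the \emph{$d$-th
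diagonal} of a matrix consists of the entries with $i-j=d$ in $\Z$. We put
$a_+=\max(a,0)$, $\omega=e^{2\pi\mathrm{i}/N}$ and
$\sprod{x,y}=\sum_n\bar x(n)y(n)$. The Fourier transform is
$\hat x(j)=\sum_n x(n)\omega^{-nj}$, and $\check x$ denotes its inverse.
Translations, modulations and time-frequency shifts are given by
\[
 (T_pg)(n)=g(n-p),\qquad (M_\ell g)(n)=\omega^{\ell n}g(n),\qquad
 g_{(p,\ell)}=M_\ell T_pg .
\]
A statement holds for \emph{generic} $g$ if it holds outside the zero set of a
non-zero polynomial in $\re g$ and $\im g$. It then holds almost surely for a
complex Gaussian generator.

For $\Lambda\subseteq\Z_N^2$, the PhaseLift operator of
$(g_\lambda)_{\lambda\in\Lambda}$ is
\[
 \cA_g:\C^{N\times N}\to\C^\Lambda,\qquad
 \cA_g(H)=\big(\sprod{g_\lambda,Hg_\lambda}\big)_{\lambda\in\Lambda}.
\]
Two signals $x,y$ have the same intensities if and only if
$\cA_g(xx^*-yy^*)=0$, and they agree up to a global phase if and only if
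$xx^*=yy^*$; see \cite{BCMN}.

\begin{definition}
A linear map on $\C^{N\times N}$ \emph{detects rank $r$} if its kernel contains
no non-zero complex matrix of rank at most $r$.
\end{definition}

Thus phase retrieval is possible as soon as $\cA_g$ detects rank $2$. For
$u,v\in\C^N$ we define
\begin{equation}\label{eq:Auv}
 \cA_{u,v}(H)(p,\ell)=\sum_{i,j}\omega^{-\ell(i-j)}\,u(i-p)\,v(j-p)\,H_{ij},
 \qquad (p,\ell)\in\Lambda,
\end{equation}
so that $\cA_g=\cA_{\bar g,g}$.

\begin{lemma}\label{lem:open}
The linear maps $\C^{N\times N}\to\C^\Lambda$ which detect rank $r$ form a
Zariski open set. If $\cA_{u,v}$ detects rank $r$ for one pair $(u,v)$, then
$\cA_g$ detects rank $r$ for generic $g$.
\end{lemma}

\begin{proof}
The non-zero matrices of rank at most $r$, taken up to scalars, form a
projective variety. The pairs $(\cB,[H])$ with $\cB(H)=0$ form a Zariski closed
set, and projection along a projective variety preserves closedness. This
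proves the first claim. Under the assumption of the second, there is therefore
a non-zero polynomial $P(u,v)$ which vanishes whenever $\cA_{u,v}$ fails to
detect rank $r$. The polynomial $P(\bar g,g)$ in $\re g$, $\im g$ arises from
$P$ by an invertible linear substitution, so it is non-zero as well.
\end{proof}

\subsection{Injectivity for partial Gabor measurements}
We can now state the main result.

\begin{theorem}\label{th:main}
Let $1\le r\le N$ and $r'=\min(r,N-r)$. Put $B_p=\Z_N$ for $0\le p<r$, and for
$0\le b<r'$ let $B_{r+b}\subseteq\Z_N$ be any set of $N-1-2b$ elements. Then
\[
 \Lambda=\bigcup_{p=0}^{r+r'-1}\{p\}\times B_p
\]
has $r(2N-r)$ elements, and $\cA_g$ detects rank $r$ for generic $g\in\C^N$.
\end{theorem}

\begin{proof}
We have $r+r'\le N$ and $\abs{\Lambda}=rN+r'(N-r')=r(2N-r)$. By Lemma
\ref{lem:open}, it is enough to find one pair $(u,v)$ for which $\cA_{u,v}$
detects rank $r$.

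\smallskip
\emph{Step 1: The choice of $u$ and $v$.}
Fix $c\in\C^N$ with entries that are algebraically independent over $\Q$. Let
$q(n)=n(n-N)/2$, and let $\eta$ be the $N$-periodic function which agrees with
$q$ on $[0,N]$. Since $q(n+N)=q(n)+Nn$, we have
\begin{equation}\label{eq:eta}
 \eta(n)=q(n)-N\dist(n,[0,N])\qquad\text{for }-N\le n\le 2N.
\end{equation}
For $t>1$ and $\varepsilon>0$, define the periodic sequences $u,v$ by
\[
 u(n)=c(n)\,t^{\eta(n+r)},\qquad v(n)=\varepsilon^n\,t^{-n^2/2},
 \qquad 0\le n<N.
\]
Write $s_p=r-\frac12-p$ and
\[
 \delta_p(i)=\dist(i+r-p,[0,N])=
 \begin{cases}(i+r-p-N)_+ &\text{if }p<r,\\ (b-i)_+ &\text{if }p=r+b.\end{cases}
\]
From \eqref{eq:eta} and $q(n-p)=q(n)-pn+p(p+N)/2$ we get, for $j\ge p$,
\begin{equation}\label{eq:factor}
 u(i-p)\,v(j-p)=\alpha_i\,\beta_j\,\gamma_p\cdot
 c(i-p)\,t^{s_p(i-j)-N\delta_p(i)},
\end{equation}
where
\[
 \alpha_i=t^{q(i+r)-(r-1/2)i},\qquad
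 \beta_j=\varepsilon^jt^{-j^2/2+(r-1/2)j},\qquad
 \gamma_p=\varepsilon^{-p}t^{p(N/2-r)}.
\]
For $j<p$ we have $v(j-p)=v(j-p+N)$, and the right-hand side of
\eqref{eq:factor} acquires the extra factor $\varepsilon^Nt^{-N(j-p)-N^2/2}$.

The factors $\alpha_i$, $\beta_j$ and $\gamma_p$ rescale the rows of $H$, the
columns of $H$ and the measurements. Removing them does not affect whether rank
$r$ is detected. After their removal, $\cA_{u,v}$ converges for fixed $t$ and
$\varepsilon\to0$ to the map
\[
 \cB_t(H)(p,\ell)=\sum_{d}\omega^{-\ell d}\,\Phi_{p,d}(H),\qquad
 \Phi_{p,d}(H)=t^{s_pd}\sum_{\substack{i-j=d\\ j\ge p}}
 c(i-p)\,t^{-N\delta_p(i)}H_{ij}.
\]
Here and below, sums run over existing matrix entries only. By the openness in
Lemma \ref{lem:open}, it suffices to show that $\cB_t$ detects rank $r$ for
some $t$.

Suppose it never does. Then for each $t$ there is $H^t\in\ker\cB_t$ of norm one
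and rank at most $r$. Along a sequence $t\to\infty$, these matrices converge to
some $H\ne0$ of rank at most $r$. We abbreviate $\Phi_{p,d}=\Phi_{p,d}(H^t)$.
All asymptotic notation refers to this sequence.

\smallskip
\emph{Step 2: The translations $p<r$.}
Let $-p\le d\le N-1-p$. As $B_p=\Z_N$, Fourier inversion gives
$\Phi_{p,d-N}+\Phi_{p,d}+\Phi_{p,d+N}=0$. The last term is an empty sum,
because $j\ge p$ would force $i\ge N$. Hence $\Phi_{p,d}=O(t^{s_p(d-N)})$.

The smallest value of $\delta_p(i)$ occurring in $\Phi_{p,d}$ is
$\delta=(d+r-N)_+$, and it is attained exactly when
$p\le j\le p+(N-r-d)_+$. Moreover $\delta\le r-1-p=s_p-\frac12$. Thus
$t^{-s_pd+N\delta}\Phi_{p,d}=O(t^{-N/2})$, and in the limit
\begin{equation}\label{eq:lower}
 \sum_{\substack{i-j=d\\ p\le j\le p+(N-r-d)_+}}c(i-p)\,H_{ij}=0
 \qquad(0\le p<r,\ \ -p\le d\le N-1-p).
\end{equation}

\smallskip
\emph{Step 3: The translations $p=r+b$, $0\le b<r'$.}
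Now $s_p=-(b+\frac12)$. We prove by induction on $b$ that
\begin{equation}\label{eq:bound}
 \Phi_{r+b,-e}=O\big(t^{(b+1/2)b}\big)\qquad\text{for all }\abs{e}<N.
\end{equation}
For $e\le b$, this follows from the definition of $\Phi_{r+b,-e}$.

Next, let $N-b\le e<N$; this range is empty for $b=0$. The diagonal $-e$ has
length $L=N-e\le b$, and $e>r$ since $b<N-r$. Put
$Y_i=t^{(i+1/2)e}H^t_{i,i+e}$ for $0\le i<L$. For $0\le b'\le b$, the
coefficient of $Y_i$ in $\Phi_{r+b',-e}$ is zero if $i+e<r+b'$, and otherwise
it is
\[
 c(i-r-b')\;t^{(b'-i)e-N(b'-i)_+}.
\]
It therefore equals $c(-r)\neq0$ for $i=b'$, and it tends to zero for $i\ne b'$
because $0<e<N$. So the $L\times L$ matrix which maps $(Y_i)_{i<L}$ to
$(\Phi_{r+b',-e})_{b'<L}$ converges to $c(-r)$ times the identity. By the
induction hypothesis, all $Y_i$ are $O(t^{(b+1/2)b})$. The coefficients in
$\Phi_{r+b,-e}$ are bounded, so \eqref{eq:bound} holds for this $e$.

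There remain the $N-1-2b$ consecutive values $b+1\le e\le N-1-b$. Consider the
$N-1-2b$ equations
\[
 \sum_e\omega^{\ell e}\,\Phi_{r+b,-e}=0,\qquad \ell\in B_{r+b}.
\]
Up to non-zero row factors, the coefficients of the remaining terms form a
Vandermonde matrix with the distinct nodes $\omega^\ell$. These terms are thus
linear combinations of the ones already bounded, with coefficients independent
of $t$. This completes the induction.

For $e\ge b+1$ we divide \eqref{eq:bound} by $t^{(b+1/2)e}$ and pass to the
limit. This yields
\begin{equation}\label{eq:upper}
 \sum_{\substack{i-j=-e\\ i\ge b,\ j\ge r+b}}c(i-r-b)\,H_{ij}=0
 \qquad(0\le b<r',\ \ b+1\le e\le N-1-b).
\end{equation}

\smallskip
\emph{Step 4: The equations on one diagonal.}
Fix $d$, and let $L=N-\abs d$ and $\rho=\min(r,L)$. Denote the entries of the
$d$-th diagonal of $H$ by $h_0,\dots,h_{L-1}$, where $H_{ij}=h_{\min(i,j)}$.
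Put $p_0=\min((-d)_+,r)$ and $n_0=d_+-p_0$. We claim that for each
$0\le a<\rho$, the translation $p=p_0+a$ provides an equation
\begin{equation}\label{eq:diag}
 \sum_{\kappa\in J_a}c(n_0+\kappa-a)\,h_\kappa=0,\qquad
 \{a,\dots,a+L-\rho\}\subseteq J_a\subseteq\{a,\dots,L-1\}.
\end{equation}
There are three cases.
\begin{enumerate}
\item Let $d\ge0$. Then $p=a<r$ and $d\le N-1-p$. Equation \eqref{eq:lower}
gives $J_a=\{a,\dots,a+L-\rho\}$.
\item Let $d=-e$ with $e\ge r$. Then $p=r+a$. From $L\le N-r$ we get $a<r'$,
and also $a+1\le e\le N-1-a$. Equation \eqref{eq:upper} with $b=a$ gives
$J_a=\{a,\dots,L-1\}$.
\item Let $d=-e$ with $0<e<r$. Then $p=e+a$. If $p<r$, equation
\eqref{eq:lower} gives $J_a=\{a,\dots,\min(L-1,a+N-r+e)\}$. If $p=r+b$, then
$a<r$ implies $b<e$, and $a<L$ implies $b<N-r$. Hence $b<r'$ and
$b+1\le e\le N-1-b$. Since $a>b$, equation \eqref{eq:upper} gives
$J_a=\{a,\dots,L-1\}$.
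\end{enumerate}

Every $\rho\times\rho$ minor of the system \eqref{eq:diag} is non-zero. To see
this, choose columns $\kappa_0<\dots<\kappa_{\rho-1}$. Then
$a\le\kappa_a\le a+L-\rho$, so the identity permutation contributes the
monomial $\prod_ac(n_0+\kappa_a-a)$. In any non-zero term of the determinant,
belonging to a permutation $\sigma$, the differences $\kappa_{\sigma(a)}-a$ lie
in $\{0,\dots,N-1\}$. The monomial therefore determines
$\sum_a(\kappa_{\sigma(a)}-a)^2$. By the rearrangement inequality, only the
identity minimizes this sum. So the minor is a non-zero integer polynomial in
the entries of $c$, and these are algebraically independent.

\smallskip
\emph{Step 5: The rank of $H$.}
By Step 4, a non-zero diagonal of $H$ has more than $\min(r,L)$ non-zero
entries, and hence at least $r+1$. We conclude as in \cite{CMW}. Let $d$ be
maximal such that the $d$-th diagonal is non-zero, and take $r+1$ of its
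non-zero entries. Their rows and columns form a triangular submatrix with
non-zero diagonal. Thus $H$ has rank at least $r+1$, a contradiction.
\end{proof}

Taking $r=2$, we obtain the result in the title.

\begin{corollary}\label{cor:4N}
For every $N\ge2$ there is a set $\Lambda\subseteq\Z_N^2$ of $4N-4$ elements
such that $(g_\lambda)_{\lambda\in\Lambda}$ allows phase retrieval for generic
$g$. For $N\ge4$ one may take
\[
 \Lambda=\big(\{0,1\}\times\Z_N\big)\cup\big(\{2\}\times\{0,\dots,N-2\}\big)
 \cup\big(\{3\}\times\{0,\dots,N-4\}\big).
\]
\end{corollary}

\begin{example}
Let $N=3$ and $r=2$. Six of the eight equations \eqref{eq:lower} and
\eqref{eq:upper} force the off-diagonal entries of $H$ to vanish. The other two
are $c(0)H_{00}+c(1)H_{11}=0$ and $c(0)H_{11}+c(1)H_{22}=0$. Every non-zero
solution has rank three.
\end{example}

\begin{remark}\label{rem:sharp}
We comment on the sharpness of these numbers.
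\begin{enumerate}
\item The complex matrices of rank at most $r$ form an algebraic cone of
dimension $r(2N-r)$. Fewer linear forms always have a common non-zero root in
it. The count in Theorem \ref{th:main} is thus optimal for all $N$ and $r$,
among all linear measurements.
\item If $N-1$ is a power of two, no $4N-5$ vectors allow phase retrieval
\cite{CEHV}, so Corollary \ref{cor:4N} is optimal. For other $N$ it is optimal
up to an additive term $O(\log N)$ \cite{HMW,BCMN}. In particular, three
translations are never enough for large $N$.
\item For $2\varrho\le N$, the case $r=2\varrho$ shows that
$4\varrho(N-\varrho)$ Gabor measurements distinguish all matrices of rank at
most $\varrho$. This is the number obtained in \cite{KW} for quantum states and
generic unstructured rank one measurements.
\end{enumerate}
\end{remark}

\section{Injectivity theorems for sparse signals}\label{sec:sparse}

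\subsection{Counting dimensions for the PhaseLift operator}
A signal is $k$-sparse in a finite dictionary $D\subseteq\C^N$ if it is a
linear combination of at most $k$ elements of $D$. When $k$ is small compared
to $N$, the generator has enough parameters for a dimension count of the kind
introduced in \cite{BCE06}. The difficulty is that different measurements need
not impose independent conditions on $g$.

We use the basic properties of semialgebraic sets \cite{BCR}. Dimensions are
real unless stated otherwise, and codimensions of sets of generators refer to
$\C^N=\R^{2N}$. If $x$ ranges over a $k$-dimensional complex space, then $xx^*$
ranges over a set of dimension $2k-1$. The matrices $xx^*-yy^*$ with $x,y$ both
$k$-sparse in $D$ therefore form a set of dimension at most $4k-2$.

\begin{lemma}\label{lem:count}
Let $X$ be a semialgebraic set of non-zero Hermitian matrices which is closed
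under positive scaling, and let $\Omega\subseteq\C^N$ be a semialgebraic set
containing the generic $g$. Suppose that for every $H\in X$, the set
$\{g\in\Omega:\cA_g(H)=0\}$ has codimension at least $\dim X$. Then
$X\cap\ker\cA_g=\emptyset$ for generic $g$.
\end{lemma}

\begin{proof}
The pairs $(H,g)\in X\times\Omega$ with $\Vert H\Vert=1$ and $\cA_g(H)=0$ form a
semialgebraic set of dimension at most $(\dim X-1)+(2N-\dim X)$. Its projection
to $\C^N$ has dimension less than $2N$, and so lies in the zero set of a
non-zero polynomial.
\end{proof}

To apply this, we study the sets
\[
 Z_m(x,y)=\big\{g\in\C^N:\abs{\sprod{x,M_ag}}=\abs{\sprod{y,M_ag}}
 \text{ for }0\le a<m\big\}.
\]
Translations are covered at the same time, since
\begin{equation}\label{eq:dual}
 \sprod{\hat x,T_a\hat g}=N\sprod{x,M_ag}.
\end{equation}

\begin{lemma}\label{lem:codim}
Let $xx^*\ne yy^*$, and assume that $U=\supp x\cup\supp y$ has at least $2m-1$
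elements. Then $Z_m(x,y)$ has codimension at least $m$, or there is
$\zeta\in\bT$ with $0<\abs{\supp(x-\zeta y)}<m$.
\end{lemma}

\begin{proof}
If the $2m$ linear forms $g\mapsto\sprod{x,M_ag}$ and $g\mapsto\sprod{y,M_ag}$
are independent, the codimension is $m$. Otherwise there are polynomials
$\tilde P,\tilde Q$ of degree less than $m$, not both zero, with
\[
 \tilde Q(\omega^j)\,\bar x(j)=\tilde P(\omega^j)\,\bar y(j)
 \qquad\text{for all }j.
\]
Write $\tilde P=GP$ and $\tilde Q=GQ$ with $P,Q$ coprime, and let
$d=\max(\deg P,\deg Q)$. Then $\deg G\le m-1-d$, so
$U'=\{j\in U:G(\omega^j)\ne0\}$ has at least $m+d$ elements. As $P$ and $Q$
have no common root, there are numbers $b_j\ne0$ with
\[
 \bar x(j)=b_jP(\omega^j),\qquad \bar y(j)=b_jQ(\omega^j)\qquad(j\in U').
\]
Let $P_i,Q_i$ be the coefficients of $P,Q$, and put
$K_{ij}=P_i\bar P_j-Q_i\bar Q_j$ for $0\le i,j\le d$. If $K=0$, then
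$P=\bar\zeta Q$ for some $\zeta\in\bT$. In that case the non-zero vector
$x-\zeta y$ is supported in $U\setminus U'$, a set of fewer than $m$ elements.

Assume now $K\neq0$. Let $Y\subseteq\C^{2N}$ be the complex variety of all
$(g,h)$ with
\[
 \cA_{h,g}(xx^*-yy^*)(0,a)=0\qquad(0\le a<m),
\]
in the notation of \eqref{eq:Auv}. The set $Z_m(x,y)$ is the intersection of
$Y$ with the real form $\{h=\bar g\}$ of $\C^{2N}$. Its real dimension is thus
at most the complex dimension of $Y$, and it suffices to show that $Y$ has
complex codimension at least $m$.

Let $V$ be the space of pairs $(g,h)$ with both vectors supported in $U'$. On
$V$, the $2(m+d)$ linear forms
\[
 \mu_n=\sum_{j\in U'}b_j\omega^{nj}g(j),\qquad
 \nu_n=\sum_{j\in U'}\bar b_j\omega^{-nj}h(j)\qquad(0\le n<m+d)
\]
are independent by Vandermonde's determinant, and the equations of $Y$ read
\[
 \sum_{i,j=0}^dK_{ij}\,\mu_{a+i}\,\nu_{a+j}=0\qquad(0\le a<m).
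\]
Let $i_0$ index the last non-zero row of $K$, and $j_0$ the last non-zero entry
of that row. In the lexicographic order with
$\mu_{m+d-1}>\dots>\mu_0>\nu_{m+d-1}>\dots>\nu_0$, the leading monomials of the
equations are $\mu_{a+i_0}\nu_{a+j_0}$. These $m$ monomials are pairwise
coprime. A homogeneous ideal and its initial ideal define varieties of the same
dimension \cite[Chapter 9]{CLO}, so $Y\cap V$ has complex codimension at least
$m$ in $V$.

Finally, every irreducible component $Y'$ of $Y$ is a cone and therefore meets
$V$. By the dimension inequality for intersections, the codimension of $Y'$ in
$\C^{2N}$ is at least that of $Y'\cap V$ in $V$. This proves the lemma.
\end{proof}

The next lemma deals with the second alternative, in which we may replace $y$
by $\zeta y$.

\begin{lemma}\label{lem:special}
Let $U=\supp x\cup\supp y$, $E=\supp(x-y)$, $n'=\abs{U\setminus E}$ and
$\varphi_a(g)=\sprod{x-y,M_ag}$. Let $J,J_0\subseteq\{0,\dots,m-1\}$. Assume
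that $J$ is contained in a set of $n'$ consecutive integers, and that the forms
$\varphi_a$, $a\in J_0$, are linearly independent. Then
\[
 \big\{g\in Z_m(x,y):\ \varphi_a(g)\ne0\text{ for }a\in J,\ \
 \varphi_a(g)=0\text{ for }a\in J_0\big\}
\]
has codimension at least $\abs J+2\abs{J_0}$.
\end{lemma}

\begin{proof}
With $\psi_a(g)=\sprod{x+y,M_ag}$, the equations of $Z_m(x,y)$ are
$\re(\bar\varphi_a\psi_a)=0$. The forms $\varphi_a$ depend only on $g|_E$, and
the conditions for $a\in J_0$ confine $g|_E$ to a subspace of codimension
$2\abs{J_0}$. Now fix $g|_E$. On $U\setminus E$, the vector $x+y=2x$ has no
zeros. By Vandermonde's determinant, the affine map which sends the remaining
entries of $g$ to $(\psi_a)_{a\in J}$ is onto $\C^J$. As $\varphi_a\ne0$ for
$a\in J$, these entries are subject to $\abs J$ independent real affine
equations.
\end{proof}

\subsection{Sparsity in the standard basis and in the Fourier basis}
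No assumption on the arithmetic of $N$ is needed in the following theorem.

\begin{theorem}\label{th:sparse}
Let $N\ge8k$ and $m=4k-2$. For generic $g\in\C^N$,
\begin{enumerate}
\item the translates $(T_ag)_{0\le a<m}$ allow phase retrieval for the signals
which are $k$-sparse in the standard basis;
\item the modulations $(M_ag)_{0\le a<m}$ allow phase retrieval for the signals
which are $k$-sparse in the Fourier basis.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:dual} the two statements are equivalent, and we prove the second.
We need two preliminary facts.

First, let $\Omega$ be the set of $g$ for which all square submatrices of the
circulant $(\hat g(j-a))_{a,j\in\Z_N}$ are invertible. It contains the generic
$g$, by a known induction (compare \cite{LPW,Ars}). Indeed, pick a variable
$\hat g(n)$ occurring in a given submatrix. It occurs at most once in each row
and column. If it occurs $e$ times in all, the coefficient of $\hat g(n)^e$ in
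the determinant is, up to sign, the smaller minor obtained by deleting those
rows and columns. So no minor vanishes identically.

Second, for $S,U\subseteq\Z_N$ let $W(S,U)$ be the space of $x$ with
$\supp\hat x\subseteq S$ and $\supp x\subseteq U$. Let $R$ and $R'$ be the
orthogonal projections defined by the first and the second condition. The
positive semidefinite operator $R'RR'$ is the identity on $W(S,U)$ and has
trace $\abs S\abs U/N$, as in \cite{DS}. Hence
\begin{equation}\label{eq:trace}
 \dim_\C W(S,U)\le\abs S\abs U/N.
\end{equation}

Now consider pairs $x,y$ with $xx^*\ne yy^*$, $\supp\hat x\subseteq S$ and
$\supp\hat y\subseteq S'$, where $\abs S=\abs{S'}=k$. Put
\[
 U=\supp x\cup\supp y,\qquad n=\abs U,\qquad m'=\min(m,\lceil n/2\rceil).
\]
Call the pair \emph{exceptional} if $\abs{\supp(x-\zeta y)}<m'$ for some
$\zeta\in\bT$. We divide the pairs into finitely many semialgebraic families.
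For each family we check the hypothesis of Lemma \ref{lem:count}, with $X$ the
corresponding set of matrices $xx^*-yy^*$.

\smallskip
\emph{Pairs which are not exceptional.}
Fix $S$, $S'$ and $U$. Then $\dim X\le4k-2=m$, and \eqref{eq:trace} gives
$\dim X\le4kn/N\le n/2$. So $\dim X\le m'$. Since $n\ge2m'-1$, Lemma
\ref{lem:codim} shows that $Z_m(x,y)\subseteq Z_{m'}(x,y)$ has codimension at
least $m'$.

\smallskip
\emph{Exceptional pairs.}
We may assume $\zeta=1$. Fix $S$, $S'$, $U$ and $E=\supp(x-y)$, and put
$s=\abs{S\cap S'}$ and $n'=n-\abs E$. Then $0<\abs E<m'\le\min(m,n')$. The
difference $x-y$ lies in $W(S\cup S',E)$. Two pairs with the same difference
differ by $(z,z)$ with $z\in W(S\cap S',U)$. Hence \eqref{eq:trace} gives
\begin{equation}\label{eq:dimX}
 \dim X\le\frac{2(2k-s)\abs E}{N}+\frac{2sn}{N}=\frac{4k\abs E+2sn'}{N}.
\end{equation}
The Fourier transform of $x-y$ is non-zero and has at most $2k-s$ non-zero
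entries. By \eqref{eq:dual}, it follows that for $g\in\Omega$
\begin{equation}\label{eq:zeros}
 \abs{\{0\le a<m:\varphi_a(g)=0\}}\le2k-s-1=\tfrac m2-s .
\end{equation}

Suppose that $n'\ge m$. By \eqref{eq:zeros}, for every $g\in\Omega$ there is a
set $J$ of $2k+s-1$ indices with $\varphi_a(g)\neq0$. We apply Lemma
\ref{lem:special} to each of the finitely many possible $J$, with
$J_0=\emptyset$. It shows that $Z_m(x,y)\cap\Omega$ has codimension at least
$2k+s-1$. On the other hand, $2\abs E<N$ and $n\le N$, so \eqref{eq:dimX} gives
$\dim X<(2k-s)+2s$, as required.

Suppose that $n'<m$. We bound the codimension in two ways. The forms
$\varphi_a$ with $0\le a<\abs E$ are independent. Applying Lemma
\ref{lem:special} to all partitions $J\cup J_0$ of this index range shows that
$Z_m(x,y)$ has codimension at least $\abs E$. Further, $\{0,\dots,m-1\}$
contains $\lfloor m/n'\rfloor\ge m/(2n')$ disjoint blocks of $n'$ consecutive
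integers. By \eqref{eq:zeros}, for each $g\in\Omega$ one of them contains at
most $n'-2sn'/m$ indices with $\varphi_a(g)=0$. Let $J$ be the set of the other
indices in that block. Lemma \ref{lem:special} with $J_0=\emptyset$ now shows
that $Z_m(x,y)\cap\Omega$ has codimension at least $2sn'/m$. Since
$N\ge8k>2m$, inequality \eqref{eq:dimX} gives
\[
 \dim X\le\frac{\abs E}{2}+\frac{sn'}{m}\le\max\Big(\abs E,\frac{2sn'}{m}\Big).
\]
Lemma \ref{lem:count} thus applies to every family, and the theorem follows.
\end{proof}

If $N<8k$, then $4N-4<32k$, and Corollary \ref{cor:4N} can be used instead.

\begin{corollary}\label{cor:Ok}
For all $N\ge2$ and $1\le k\le N$, there is an explicit set of at most $32k$
time-frequency shifts which, for generic $g$, allows phase retrieval for the
$k$-sparse signals in $\C^N$. The same holds for sparsity in the Fourier basis.
\end{corollary}

\begin{remark}
The $k$-sparse signals contain a copy of $\C^k$. By Remark \ref{rem:sharp}, any
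system of vectors needs $4k-O(\log k)$ elements for this class, and at least
$4k-4$ if $k-1$ is a power of two. So the constant $4$ in Theorem
\ref{th:sparse} cannot be lowered.
\end{remark}

\subsection{Sparsity in an arbitrary dictionary}
Modulations alone cannot work for all dictionaries, since they do not
distinguish suitable multiples of two standard basis vectors. For prime $N$, it
is enough to combine them with translations. We use Chebotarev's theorem that
all minors of the Fourier matrix of prime order are non-zero, and its
consequence
\begin{equation}\label{eq:tao}
 \abs{\supp x}+\abs{\supp\hat x}\ge N+1\qquad(x\ne0);
\end{equation}
see \cite{Tao} for both. Inequality \eqref{eq:tao} is also used in \cite{Bar}
to choose between the time domain and the frequency domain.

\begin{theorem}\label{th:dict}
Let $\cC\subseteq\C^N$ be semialgebraic, and assume that
\[
 X=\{\tau(xx^*-yy^*):\tau>0,\ x,y\in\cC\}\setminus\{0\}
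\]
has dimension at most $m$. If $N\ge4m-3$ is prime, then for generic $g$ the
$2m-1$ vectors
\[
 g,\quad T_1g,\dots,T_{m-1}g,\quad M_1g,\dots,M_{m-1}g
\]
allow phase retrieval for $\cC$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of $g$ such that neither $g$ nor $\check g$ has a zero
entry. Take $x,y$ with $xx^*\ne yy^*$, say with $x\neq0$. By Lemma
\ref{lem:count}, it suffices to show that the $g\in\Omega$ which fail to
distinguish $x$ from $y$ form a set of codimension at least $m$.

By \eqref{eq:tao}, one of $x$ and $\check x$ has at least $2m-1$ non-zero
entries. Since $\sprod{x,T_ag}=N\sprod{\check x,M_a\check g}$, the second case
reduces to the first, with translations in place of modulations. So let
$\abs{\supp x}\ge2m-1$, and consider $Z_m(x,y)\cap\Omega$. By Lemma
\ref{lem:codim}, we may assume that $E=\supp(x-y)$ satisfies $0<\abs E<m$. Then
$n'\ge m$ in Lemma \ref{lem:special}.

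By Chebotarev's theorem, any $\abs E$ of the $\varphi_a$ form a basis of the
linear forms in $g|_E$. For $g\in\Omega$, the set
$J_0=\{0\le a<m:\varphi_a(g)=0\}$ therefore has fewer than $\abs E$ elements,
and the corresponding forms are independent. For each such $J_0$, Lemma
\ref{lem:special} with $J=\{0,\dots,m-1\}\setminus J_0$ gives codimension at
least $m+\abs{J_0}\ge m$.
\end{proof}

\begin{example}
Let $N$ be prime.

\emph{Dictionaries.} For the signals which are $k$-sparse in any given finite
dictionary, we can take $m=4k-2$. Hence $8k-5$ Gabor measurements suffice if
$N\ge16k-11$. For smaller $N$, Corollary \ref{cor:4N} again gives $O(k)$.

\emph{Nonlinear models.} If $\cC$ has dimension $d$, we can take $m=2d+1$, and
$4d+1$ Gabor measurements suffice if $N\ge8d+1$. This covers the range of a
ReLU network with $d$ real inputs, a generative prior of the type proposed for
study in \cite{Sal}.
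\end{example}

\section{An explicit generator}\label{sec:explicit}

Genericity in the previous sections can be replaced by a formula.

\begin{proposition}
The generator
\[
 g(n)=\exp\big((1+\mathrm{i})\,2^{n/N}\big),\qquad 0\le n<N,
\]
satisfies the conclusions of Theorems \ref{th:main} and \ref{th:sparse} and of
their corollaries, for all admissible $r$, $B_p$ and $k$. It also satisfies the
conclusion of Theorem \ref{th:dict} if $\cC$ is defined by polynomials with
real algebraic coefficients.
\end{proposition}

\begin{proof}
In each case, the set of generators for which the conclusion fails is described
by a first order formula with real algebraic coefficients. By the
Tarski--Seidenberg theorem \cite{BCR}, membership in it depends only on the
signs of finitely many non-zero polynomials in $\re g$, $\im g$ with such
coefficients. The set has empty interior, so one of these polynomials vanishes
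at each of its points. It thus suffices to show that the $2N$ numbers $g(n)$,
$\bar g(n)$ are algebraically independent.

The polynomial $z^N-2$ is irreducible over $\Q$. Hence the numbers $2^{n/N}$,
$0\le n<N$, are linearly independent over $\Q$, and so are the $2N$ algebraic
numbers $(1\pm\mathrm{i})2^{n/N}$. By the Lindemann--Weierstrass theorem, their
exponentials are algebraically independent.
\end{proof}

\begin{remark}
Our results concern injectivity. If $\cA_g$ detects rank $2$, compactness gives
a constant $C$ with $\Vert xx^*-yy^*\Vert\le C\Vert\cA_g(xx^*-yy^*)\Vert$ for
all $x,y$. In contrast to the case of $N^2$ measurements \cite{BF}, we have no
estimate for $C$, no fast reconstruction algorithm, and no simple test for a
given generator. We also leave open whether $4k-2$ Gabor measurements suffice
in the whole range $N/8<k<N$.
\end{remark}

\end{document}
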